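# A convexity proof of the Gibbs–Thomson formula for the planar Ising lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup, Chayes and Kotecký proved the Gibbs–Thomson formulas for the two-dimensional Ising lattice gas at all subcritical temperatures. Their proof combines their earlier droplet-formation theorems with an expansion of the log-partition function up to a bounded error. That expansion requires a cluster expansion, the GHS inequality and exponential decay of correlations. We prove the same formulas from the same droplet theorems without it. Its place is taken by an explicit inequality, valid at every temperature, that follows from Cauchy–Schwarz and a tiling bound.

## 1. Previous work and what is new

The Gibbs–Thomson formulas say that the density and pressure of the gas around a droplet exceed their coexistence values by amounts inversely proportional to the droplet's linear size. For the planar Ising lattice gas they are Theorems 2.1 and 2.2 of Biskup, Chayes and Kotecký [1]. I know of no other proof.

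The starting point of [1] is the earlier paper [2], which describes the droplet and the large deviations of the particle number in an $L\times L$ box. The density formula follows by counting particles.

The pressure formula needs more. The pressure is defined by enlarging the box to side $M$, with $M-L\asymp L^{1/3}$. The resulting change in the grand canonical log-partition function must be known up to $o(L^{2/3})$, although each box has a boundary term of order $L$. The mere existence of a wall free energy (see [3]) leaves an error $o(L)$, which is too large.

Most of the proof in [1] addresses this difficulty. Theorem 3.1 there establishes
$$
\log Z(\Lambda)=\beta p_\infty|\Lambda|+\tau_{\rm wall}|\partial\Lambda|+O(1) \tag{1}
$$
for rectangles of bounded aspect ratio. Its proof has three stages:

1. A cluster expansion at very negative chemical potential is split into bulk, wall and corner terms.
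2. The GHS inequality and exponential decay of truncated correlations give boundary-influence estimates, uniformly in the chemical potential.
3. The rectangle is compared with four half-planes, and the result is integrated in the chemical potential up to coexistence.

**The new proof removes all three stages.** The observation is that the boundary term is a nonnegative concave function of each side length. It therefore changes by only $O(M-L)$ between the two boxes, and its value never has to be found. This is the Lemma in Section 3, which is proved from the definitions. We also replace the Taylor expansion of the rate function in [1] by a comparison of two minimizers.

We quote from [2] only the two results that [1] also quotes, as its Theorems A and B. We use no result proved in [1]. The auxiliary expansion (1) is neither used nor reproved.

The tools in the Lemma are classical. The tiling bound is the usual subadditivity argument, and positivity of the transfer matrix is a form of reflection positivity [4]. Engel [5] and Calkin and Wilf [6] used symmetric transfer matrices in a related way to bound the hard-square entropy. The contribution here is to show that these tools suffice for the Gibbs–Thomson problem.

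## 2. Setting and statement

### The model

A configuration is a finite set $S\subset\mathbb Z^2$ of occupied sites. Let $E(S)$ be the number of nearest-neighbour pairs in $S$. Write $[m]=\{1,\dots,m\}$ and $\Lambda_L=[L]^2$. With vacant boundary conditions, the grand canonical and canonical partition functions are
$$
Z(m,n)=\sum_{S\subset[m]\times[n]}e^{\beta(E(S)+\mu|S|)},
\qquad
Q_L(N)=\sum_{S\subset\Lambda_L,\ |S|=N}e^{\beta E(S)}.
$$
The bulk pressure is the standard limit
$$
p_\infty=\lim_{L\to\infty}\frac{\log Z(L,L)}{\beta L^2}.
$$
The grand canonical probability of having $N$ particles in $\Lambda_L$ is
$$
P_L(N)=\frac{e^{\beta\mu N}Q_L(N)}{Z(L,L)}. \tag{2}
$$

Outside Section 3 we fix $\beta>\beta_c=2\log(1+\sqrt2)$ and take the coexistence value $\mu=-2$. (This value is printed with the opposite sign in [1].) The spins $\sigma_x=1-2\cdot\mathbf 1_{x\in S}$ then form the zero-field Ising model at inverse temperature $\beta/4$ with plus boundary conditions.

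We use the following constants, as in [1]:

- $\rho_g$ and $\rho_\ell=1-\rho_g$ are the gas and liquid densities, and $\delta=\rho_\ell-\rho_g$.
- $\varkappa=\sum_x\operatorname{Cov}(\mathbf 1_{0\in S},\mathbf 1_{x\in S})$, computed in the infinite-volume gas state.
- $w_1$ is the surface free energy of the Wulff shape of unit area, in units of $1/\beta$.

All of them are finite and positive.

Call a sequence $v_L>0$ *admissible with parameter $\Delta$* if
$$
N_L=\rho_gL^2+\delta v_L
$$
belongs to $\{0,1,\dots,L^2\}$ and
$$
\Delta=\frac{\delta^2}{2\varkappa w_1}\lim_{L\to\infty}\frac{v_L^{3/2}}{L^2}\in(0,\infty). \tag{3}
$$
In particular $v_L\asymp L^{4/3}$. Let $\nu_L$ be the canonical measure in $\Lambda_L$ with $N_L$ particles, that is, the grand canonical measure conditioned on $|S|=N_L$.

Put $\Delta_c=\frac12(3/2)^{3/2}$. For $\Delta>\Delta_c$, let $\lambda_\Delta$ be the largest root in $[0,1]$ of
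$$
4\Delta\sqrt\lambda\,(1-\lambda)=1. \tag{4}
$$
On $[2/3,1]$ the function $\sqrt\lambda(1-\lambda)$ decreases strictly from $1/(4\Delta_c)$ to $0$. Hence $\lambda_\Delta$ lies in $(2/3,1)$ and is continuous in $\Delta$.

### The two quoted results

Contours are the usual Peierls contours separating occupied from vacant sites. A contour is *external* if no other contour surrounds it. Let $(v_L)$ be admissible with parameter $\Delta$. In lattice-gas language, the results of [2] read as follows.

**(A)** ([2, Theorem 1.1 and Section 1.3].) With $\Phi_\Delta(\lambda)=\sqrt\lambda+\Delta(1-\lambda)^2$,
$$
\lim_{L\to\infty}\frac{\log P_L(N_L)}{\sqrt{v_L}}=-w_1\min_{[0,1]}\Phi_\Delta .
$$
For $\Delta>\Delta_c$ the minimum is attained at $\lambda_\Delta$.

**(B)** ([2, Theorem 1.2 and Corollary 1.3].) Let $\Delta>\Delta_c$ and fix a sufficiently large constant $K$. With $\nu_L$-probability tending to one, exactly one external contour $\gamma_0$ has diameter greater than $K\log L$. If $\gamma_0$ encloses $V$ sites and $N_{\rm in}$ particles, then
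$$
\frac V{v_L}\to\lambda_\Delta,
\qquad
\frac{N_{\rm in}}{v_L}\to\rho_\ell\lambda_\Delta
\qquad\text{in probability.}
$$

### The theorem

For $b>0$, write $a=(1\pm\epsilon)b$ to mean $(1-\epsilon)b\le a\le(1+\epsilon)b$. Let $\mathcal G_{\epsilon,L}$ be the event that there is a unique large external contour $\gamma_0$ as in (B) and that
$$
V=(1\pm\epsilon)\lambda_\Delta v_L,
\qquad
N_{\rm in}=(1\pm\epsilon)\rho_\ell\lambda_\Delta v_L .
$$
Given squares $\Lambda_L'\supsetneq\Lambda_L$ of side $M=M_L$, the exterior density and the pressure are defined, as in [1], by
$$
\rho_{\rm ext}=\frac{N_L-N_{\rm in}}{L^2-V},
\qquad
p_L=\frac1{\beta(M^2-L^2)}\log\frac{Q_M(N_L)}{Q_L(N_L)} .
$$

**Theorem** ([1, Theorems 2.1 and 2.2]). *Let $\beta>\beta_c$, let $(v_L)$ be admissible with parameter $\Delta>\Delta_c$, and let $\epsilon>0$.*

*(i) With $\nu_L$-probability tending to one, $\mathcal G_{\epsilon,L}$ occurs and*
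$$
\rho_{\rm ext}-\rho_g=(1\pm\epsilon)\,\frac{\varkappa w_1}{2\delta\sqrt V}.
$$

*(ii) There is $\eta_0=\eta_0(\beta,\Delta,\epsilon)>0$ with the following property. If $(M_L^2-L^2)/v_L\to\eta\in(0,\eta_0]$, then with $\nu_L$-probability tending to one, $\mathcal G_{\epsilon,L}$ occurs and*
$$
\beta(p_L-p_\infty)=(1\pm\epsilon)\,\frac{\rho_gw_1}{2\delta\sqrt V}.
$$

In [1], part (ii) also assumes that $\sqrt{v_L}\,(|\partial\Lambda_L'|-|\partial\Lambda_L|)/|\Lambda_L'\setminus\Lambda_L|\to0$. This quantity equals $4\sqrt{v_L}/(M+L)$, so the assumption holds automatically.

## 3. The key inequality

**Lemma.** *For all $\beta>0$, all $\mu\in\mathbb R$ and all integers $1\le L<M$,*
$$
0\ \le\ p_\infty-\frac1{\beta(M^2-L^2)}\log\frac{Z(M,M)}{Z(L,L)}\ \le\ \frac2L .
$$

*Proof.* Consider the boundary term
$$
F(m,n)=\beta p_\infty\,mn-\log Z(m,n).
$$
It is symmetric in $m$ and $n$, and $F(m,0)=0$.

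*Step 1: $0\le F(m,n)\le\beta(m+n)$.* Let $R$ be a multiple of $mn$, and tile $\Lambda_R$ by $q=R^2/(mn)$ translates of $[m]\times[n]$. At most $q(m+n)$ edges join different tiles. Each contributes a factor $1$ or $e^\beta$ to the weight of a configuration. Hence
$$
Z(m,n)^q\le Z(R,R)\le Z(m,n)^q\,e^{\beta q(m+n)}.
$$
Take logarithms, divide by $q$, and let $R\to\infty$.

*Step 2: $F(m,n)$ is concave in $n\ge0$.* For row configurations $a,b\subset[m]$, define the transfer matrix
$$
T(a,b)=\varphi(a)\,e^{\beta|a\cap b|}\,\varphi(b),
\qquad
\varphi(a)=e^{\beta(E(a)+\mu|a|)/2}.
$$
The matrix $(e^{\beta|a\cap b|})_{a,b}$ is the $m$-th tensor power of the positive definite matrix $\begin{pmatrix}1&1\\1&e^\beta\end{pmatrix}$. So $T$ is positive definite. Summing row by row and then diagonalizing $T$ gives
$$
Z(m,n)=T^{\,n+1}(\varnothing,\varnothing)=\sum_jc_j\theta_j^{\,n+1},
\qquad c_j\ge0,\quad\theta_j>0 .
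$$
By Cauchy–Schwarz, $Z(m,n)^2\le Z(m,n-1)Z(m,n+1)$ for $n\ge1$. This is the claimed concavity.

*Step 3: conclusion.* A nonnegative concave sequence on $\{0,1,2,\dots\}$ is nondecreasing, since one negative increment would force it to $-\infty$. So $F(m,n)$ is nondecreasing in $n$. Also $F(m,n)/n$ is nonincreasing in $n$, because it is the average of the first $n$ increments. Applying both facts in each variable gives
$$
F(L,L)\le F(M,M)\le\frac{M^2}{L^2}F(L,L).
$$
With Step 1, this yields
$$
0\le\frac{F(M,M)-F(L,L)}{\beta(M^2-L^2)}\le\frac{F(L,L)}{\beta L^2}\le\frac2L,
$$
which is the assertion. ∎

## 4. Proof of the theorem

Write $\lambda=\lambda_\Delta$. By (B), $\nu_L(\mathcal G_{\epsilon,L})\to1$, so only the two formulas remain to be proved.

### Part (i): the density

This is the particle count of [1]. By the definitions of $N_L$ and $\rho_{\rm ext}$,
$$
\sqrt V\,(\rho_{\rm ext}-\rho_g)
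=\sqrt{\frac V{v_L}}\cdot\frac{v_L^{3/2}}{L^2-V}\cdot\Bigl(\delta-\frac{N_{\rm in}-\rho_gV}{v_L}\Bigr).
$$
By (B) and (3), the right side converges in probability to
$$
\sqrt\lambda\cdot\frac{2\varkappa w_1\Delta}{\delta^2}\cdot\delta(1-\lambda).
$$
By (4), this equals $\varkappa w_1/(2\delta)$. ∎

### Part (ii): the pressure

Put $t=\rho_g\eta/\delta$. Take $\eta_0$ small enough that, for all $\eta\le\eta_0$,
$$
t<\lambda
\qquad\text{and}\qquad
\Delta':=(1-t)^{3/2}\Delta>\Delta_c .
$$

*Step 1: reduction to probabilities.* By (2) and the Lemma,
$$
\Bigl|\,\beta(p_L-p_\infty)-\frac1{M^2-L^2}\log\frac{P_M(N_L)}{P_L(N_L)}\Bigr|
\le\frac{2\beta}L=o\bigl(v_L^{-1/2}\bigr). \tag{5}
$$

*Step 2: the limit for fixed $\eta$.* For $u>0$ let
$$
J(u)=\min\bigl\{\sqrt x+\Delta y^2:\ x,y\ge0,\ x+y=u\bigr\}.
$$
Here $x$ is the part of the excess in the droplet and $y$ is the part in the gas. Rescaling $x$ and $y$ by $u$ shows that
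$$
J(u)=\sqrt u\,\min_{[0,1]}\Phi_{u^{3/2}\Delta}.
$$

In the larger box we have $N_L=\rho_gM^2+\delta v_L'$, where $v_L'=v_L-\rho_g(M^2-L^2)/\delta$. Since $v_L'/v_L\to1-t$ and $M/L\to1$, the parameter (3) for the larger boxes is $\Delta'$. Applying (A) to both boxes gives
$$
\frac{\log P_L(N_L)}{\sqrt{v_L}}\to-w_1J(1),
\qquad
\frac{\log P_M(N_L)}{\sqrt{v_L}}\to-w_1J(1-t).
$$
(The sides $M_L$ may skip or repeat values. However, every subsequence has a further subsequence on which they increase strictly. Filling in the missing sides makes it part of an admissible sequence with parameter $\Delta'$, to which (A) applies.)

Since $(M^2-L^2)/v_L\to\eta=\delta t/\rho_g$, inequality (5) gives
$$
\lim_{L\to\infty}\sqrt{v_L}\;\beta(p_L-p_\infty)=\frac{\rho_gw_1}\delta\cdot\frac{J(1)-J(1-t)}t . \tag{6}
$$

*Step 3: comparison of minimizers.* The minimum $J(1)$ is attained at $x=\lambda$, and $J(1-t)$ is attained at $x=\lambda':=(1-t)\lambda_{\Delta'}$. Shifting $x$ by $t$ while keeping $y$ fixed turns each minimizer into a competitor for the other problem. Therefore
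$$
\frac t{2\sqrt\lambda}\le\sqrt\lambda-\sqrt{\lambda-t}
\ \le\ J(1)-J(1-t)\ \le\
\sqrt{\lambda'+t}-\sqrt{\lambda'}\le\frac t{2\sqrt{\lambda'}} . \tag{7}
$$

By (6), (7) and the convergence $V/v_L\to\lambda$, the ratio
$$
\beta(p_L-p_\infty)\Big/\frac{\rho_gw_1}{2\delta\sqrt V}
$$
converges in probability to a constant in $\bigl[1,\sqrt{\lambda/\lambda'}\,\bigr]$. As $\eta\downarrow0$ we have $\lambda'\to\lambda$, by continuity of $\Delta\mapsto\lambda_\Delta$. Decrease $\eta_0$ so that $\sqrt{\lambda/\lambda'}<1+\epsilon$ for all $\eta\in(0,\eta_0]$. This choice depends only on $\beta$, $\Delta$ and $\epsilon$, and it proves (ii). ∎

## 5. The role of the quoted results

Statement (B) supplies the droplet in terms of which the theorem is formulated, and (A) supplies its cost. They do not by themselves give the pressure formula, because both concern normalized probabilities only.

To see this, multiply all weights in the square of side $R$ by $\exp((-1)^RR)$. This leaves (A), (B) and $p_\infty$ unchanged. Whenever $M-L$ is odd, it changes $\beta p_L$ by $\pm1/(M-L)$. That change has order $L^{-1/3}$ and overwhelms the Gibbs–Thomson term, which has order $L^{-2/3}$.

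Some regularity of the partition function in the side length is therefore indispensable. In [1] it comes from Theorem 3.1 and Lemmas 3.2–3.4. Here it comes entirely from the Lemma of Section 3.

## References

[1] M. Biskup, L. Chayes and R. Kotecký, *A proof of the Gibbs–Thomson formula in the droplet formation regime*, J. Stat. Phys. **116** (2004), 175–203. arXiv:math-ph/0302031.

[2] M. Biskup, L. Chayes and R. Kotecký, *Critical region for droplet formation in the two-dimensional Ising model*, Commun. Math. Phys. **242** (2003), 137–183. arXiv:math/0212300.

[3] G. Caginalp and M. E. Fisher, *Wall and boundary free energies. II. General domains and complete boundaries*, Commun. Math. Phys. **65** (1979), 247–280.

[4] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Phase transitions and reflection positivity. I. General theory and long range lattice models*, Commun. Math. Phys. **62** (1978), 1–34.

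[5] K. Engel, *On the Fibonacci number of an $m\times n$ lattice*, Fibonacci Quart. **28** (1990), 72–78.

[6] N. J. Calkin and H. S. Wilf, *The number of independent sets in a grid graph*, SIAM J. Discrete Math. **11** (1998), 54–60.
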